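# A linear-algebra proof of the classification of coadjoint orbits of reductive type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duflo, Khalgui and Torasso classified the coadjoint orbits of reductive type of a linear algebraic group in terms of its canonical reductive subgroups. We give a short proof of their theorem in full generality. The Kirillov form and the trace form determine a descending chain of subspaces. For a form of reductive type, the limit of this chain is the canonical reductive subalgebra plus the unipotent part of the centre, and the classification follows. The proof uses no Mackey theory, generic stabilisers or Cartan–Duflo subalgebras.

## 1. The theorem and its earlier proofs

Let $G\subset \mathrm{GL}(V)$ be a linear algebraic group over an algebraically closed field $K$ of characteristic zero. It need not be connected. Let $G^\circ$ be its identity component and $\mathfrak g$ its Lie algebra. The unipotent radical of an algebraic subalgebra $\mathfrak a\subset\mathfrak g$ is denoted by $\mathfrak a_u$, and $\mathfrak a$ is called *reductive* if $\mathfrak a_u=0$.

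Let $\mathfrak c$ be the unipotent radical of the centre of $\mathfrak g$. For $\mu\in\mathfrak c^*$, put
$$\mathfrak g^*_\mu=\{f\in\mathfrak g^*: f|_{\mathfrak c}=\mu\}.$$
The coadjoint action is $(X\cdot f)(Y)=-f([X,Y])$, and the stabilisers of $f$ are $G(f)$ and $\mathfrak g(f)$.

A form $f$ is of **reductive type** if $\mathfrak g(f)_u=\mathfrak c$. Then $\mathfrak g(f)=\mathfrak r_f\oplus\mathfrak c$ for a unique Levi factor $\mathfrak r_f$. We call $f$ **basic** if in addition $f|_{\mathfrak r_f}=0$. Let $\Lambda\subset\mathfrak c^*$ be the set of restrictions of forms of reductive type. We assume throughout that $\mathfrak g$ is **quasi-reductive**, that is, $\Lambda\neq\emptyset$.

Put $B(X,Y)=\operatorname{tr}_V(XY)$, and let $\perp$ denote orthogonality for $B$. If $\mathfrak r$ is reductive, then $\mathfrak g=\mathfrak r\oplus\mathfrak r^\perp$ by (F2) below. For $\lambda\in\mathfrak r^*$, let $\tilde\lambda\in\mathfrak g^*$ be its extension by zero on $\mathfrak r^\perp$.

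**Theorem** (Duflo–Khalgui–Torasso).

**(A)** *For each $\mu\in\Lambda$, the basic forms in $\mathfrak g^*_\mu$ make up exactly one $G^\circ$-orbit.*

**(B)** *Let $\xi\in\mathfrak g^*_\mu$ be basic and let $R$ be a Levi subgroup of $G(\xi)$. The map $\lambda\mapsto G\cdot(\xi+\tilde\lambda)$ induces a bijection from the $R$-orbits of reductive type in $\mathfrak r_\xi^*$ onto the $G$-orbits of reductive type that meet $\mathfrak g^*_\mu$.*

**(C)** *The set $\Lambda$ is open, and the algebras $\mathfrak g(\xi)$, for all basic $\xi$, are conjugate under $G^\circ$.*

**(D)** *Suppose that $G$ acts trivially on $\mathfrak c$, that is, $\exp\mathfrak c$ is central in $G$. Let $U$ be the set of $\mu\in\Lambda$ for which $G(\xi)$, with $\xi\in\mathfrak g^*_\mu$ basic, has the largest number of connected components. Then $U$ is nonempty and open, and the groups $G(\xi)$ with $\xi$ basic and $\xi|_{\mathfrak c}\in U$ are conjugate.*

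**(E)** *For arbitrary $G$, there is a nonempty open $U\subset\Lambda$ such that the groups $G(\xi)$ with $\xi$ basic and $\xi|_{\mathfrak c}\in U$ are conjugate.*

This is the main result of [DKT], namely Théorèmes 3.6.1 and 3.6.2, together with the existence and uniqueness statement 3.5.1(ii)–(iii). There the basic forms are called forms *of reductive and unipotent type*, and the orbit in (B) is written $\mathcal O_{\xi,\lambda+\mu}$. Section 4 proves that the two formulations agree.

### Earlier proofs

I know of two.

- The proof in [DKT] covers the general case. It rests on Duflo's parametrisation of all coadjoint orbits by the Mackey method [D, Chapter I]. It also uses strongly regular forms, the conjugacy of Cartan–Duflo subalgebras, and a series of results from [KT, §§1–2].
- Moreau and Yakimova [MY, §2] gave an independent and more direct proof for $K=\mathbb C$ and $\mathfrak c=0$. In that case there is only one $\mu$, so (C)–(E) reduce to (A). They obtain a generic stabiliser from a slice argument and theorems of Richardson. They then use an invariant bilinear form to remove the toral component of a generic form. Finally they prove that the remainder is of reductive type, by induction on $\dim\mathfrak g$ through a subquotient Lie algebra.

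### What is new

The central difficulty in both proofs is that the stabiliser grows when a form is replaced by its basic part, and one must show that it stays reductive modulo $\mathfrak c$. We construct this larger stabiliser first, by a linear recursion that does not change under the replacement (Lemma 1). Its reductivity is a few lines of linear algebra (Lemma 2). The construction is equivariant, so it gives a unique normal form (Proposition 3), from which (A) and (B) follow at once. A nonzero $\mathfrak c$ and a disconnected $G$ require no extra argument here.

The complete proof is §§2–3. Section 5 is an optional complement. It identifies the domain of the normal form by one determinant and gives a short proof of the structure theorem for unimodular $\mathfrak g$.

Three ideas are borrowed. The recursion is the *Wong sequence* of a matrix pencil [W, BIT], and Lemma 2(b) adapts the fact that the two Wong sequences of a regular pencil have complementary limits. Removing a semisimple component by means of an invariant form occurs in [DKT] and [MY]. The deformation of a basic form used for (C) and (D) comes from [DKT]. No result of these papers is assumed.

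### Standard facts

Apart from elementary algebraic geometry and the characteristic-zero correspondence between algebraic groups and Lie algebras, §§2–3 use only the following.

**(F1)** A linear algebraic group has Levi subgroups, and they are conjugate under the unipotent radical. Rational representations of reductive groups are completely reducible. (See [H].) Since $\exp\mathfrak c$ acts trivially on $\mathfrak g$, an algebraic subalgebra with unipotent radical $\mathfrak c$ has a unique Levi factor.

**(F2)** For every algebraic subalgebra $\mathfrak a$, we have $\mathfrak a\cap\mathfrak a^\perp=\mathfrak a_u$.

Indeed, $\mathfrak a_u$ kills the composition factors of the $\mathfrak a$-module $V$, so it is orthogonal to $\mathfrak a$. On a Levi factor, the radical of $B$ is a solvable ideal by Cartan's criterion, hence central. But $B$ is nondegenerate on the Lie algebra of a torus, being positive definite on its cocharacter lattice.

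**(F3)** If $\mathfrak r$ is reductive and $x\in\mathfrak r$, the centraliser $\mathfrak r^x$ is reductive if and only if $x$ is semisimple. (For "only if", note that $x$ lies in the centre of $\mathfrak r^x$.)

## 2. The normal form

Write $X^\flat=B(X,\cdot)\in\mathfrak g^*$. The map $\flat$ is $G$-equivariant, and its kernel $\mathfrak g^\perp=\mathfrak g_u$ contains $\mathfrak c$. Let $\operatorname{Ann}$ denote annihilators in $\mathfrak g^*$. For every subspace $S\subset\mathfrak g$, we have $S^\flat=\operatorname{Ann}(S^\perp)$.

If $f$ is of reductive type, then $\mathfrak g\cdot f$ vanishes on $\mathfrak r_f$, while $B$ is nondegenerate on $\mathfrak r_f$. Hence
$$\mathfrak g\cdot f\,\cap\,\mathfrak r_f^\flat=0,\qquad \dim\mathfrak r_f^\flat=\dim\mathfrak g(f)-\dim\mathfrak c. \tag{1}$$

For any $f\in\mathfrak g^*$, define
$$\mathfrak g_0=\mathfrak g,\qquad \mathfrak g_{i+1}=\{X\in\mathfrak g: X\cdot f\in\mathfrak g_i^\flat\}. \tag{2}$$
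By induction this chain decreases, so it stabilises. Its limit $\mathfrak h(f)$ satisfies
$$\mathfrak h(f)=\{X\in\mathfrak g: X\cdot f\in\mathfrak h(f)^\flat\}\supset\mathfrak g(f). \tag{3}$$
Clearly $\mathfrak h(\gamma f)=\gamma\,\mathfrak h(f)$ for $\gamma\in G$.

**Lemma 1.** *The space $\mathfrak h(f)$ is an algebraic subalgebra, and $\mathfrak h(f+x^\flat)=\mathfrak h(f)$ for all $x\in\mathfrak h(f)$.*

*Proof.* Suppose that $\mathfrak g_i$ is the Lie algebra of a closed subgroup $G_i$. Then $G_i$ acts on $\mathfrak g^*/\mathfrak g_i^\flat$, and $\mathfrak g_{i+1}$ is the Lie algebra of the stabiliser of the class of $f$. This class is unchanged if we add $x^\flat$ to $f$, because $x\in\mathfrak g_i$. Both assertions follow by induction on $i$. ∎

**Lemma 2.** *Let $\mathfrak h=\mathfrak h(f)$.*

*(a) If $f$ is of reductive type, then $\mathfrak h\cap\mathfrak g^\perp=\mathfrak c$.*

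*(b) If $\mathfrak h\cap\mathfrak g^\perp=\mathfrak c$, then $\mathfrak h_u=\mathfrak c$.*

*Proof.* (a) By (3), $\mathfrak h^\flat$ contains both $\mathfrak h\cdot f$ and $\mathfrak r_f^\flat$. So (1) gives
$$\dim\mathfrak h^\flat\ \ge\ \bigl(\dim\mathfrak h-\dim\mathfrak g(f)\bigr)+\bigl(\dim\mathfrak g(f)-\dim\mathfrak c\bigr)=\dim\mathfrak h-\dim\mathfrak c.$$
The kernel $\mathfrak h\cap\mathfrak g^\perp$ of $\flat|_{\mathfrak h}$ contains $\mathfrak c$, so it equals $\mathfrak c$.

(b) Definition (2) says that $X\in\mathfrak g_{i+1}$ if and only if $f([X,\mathfrak g_i^\perp])=0$. Therefore
$$\operatorname{Ann}(\mathfrak g_{i+1})=\mathfrak g_i^\perp\cdot f.$$
We show by induction that $\mathfrak h\cap\mathfrak g_i^\perp=\mathfrak c$. The inclusion $\supset$ is clear, and the case $i=0$ is the hypothesis.

Let $X\in\mathfrak h\cap\mathfrak g_{i+1}^\perp$. Then $X^\flat=Y\cdot f$ for some $Y\in\mathfrak g_i^\perp$. By (3), $Y\in\mathfrak h$, so $Y\in\mathfrak c$ by induction. Thus $X^\flat=0$, and $X\in\mathfrak h\cap\mathfrak g^\perp=\mathfrak c$.

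For large $i$ we obtain $\mathfrak h\cap\mathfrak h^\perp=\mathfrak c$. Now apply (F2). ∎

Put
$$\Omega=\{f\in\mathfrak g^*:\mathfrak h(f)_u=\mathfrak c\}.$$
By Lemma 2, $\Omega$ contains every form of reductive type.

**Proposition 3 (normal form).** *The map $(\xi,x)\mapsto\xi+x^\flat$ is a $G$-equivariant bijection*
$$\{(\xi,x):\ \xi\text{ basic},\ x\in\mathfrak r_\xi\}\longrightarrow\Omega .$$
*Moreover,*
$$\mathfrak h(\xi+x^\flat)=\mathfrak g(\xi),\qquad \mathfrak g(\xi+x^\flat)=\mathfrak r_\xi^{\,x}\oplus\mathfrak c. \tag{4}$$
*In particular, $\xi+x^\flat$ is of reductive type if and only if $x$ is semisimple.*

*Proof.* We construct the inverse map. Let $f\in\Omega$ and write $\mathfrak h=\mathfrak h(f)=\mathfrak r\oplus\mathfrak c$, where $\mathfrak r$ is the unique Levi factor. There is a unique $x\in\mathfrak r$ such that $\xi=f-x^\flat$ vanishes on $\mathfrak r$.

By Lemma 1, $\mathfrak h(\xi)=\mathfrak h$, so $\mathfrak h\cdot\xi\subset\mathfrak h^\flat=\mathfrak r^\flat$. On the other hand, $\mathfrak h\cdot\xi$ vanishes on $\mathfrak r$, since $[\mathfrak h,\mathfrak r]\subset\mathfrak r$. As $B$ is nondegenerate on $\mathfrak r$, it follows that $\mathfrak h\cdot\xi=0$. By (3), $\mathfrak g(\xi)=\mathfrak h$. Thus $\xi$ is basic and $\mathfrak r_\xi=\mathfrak r$.

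The construction $f\mapsto(\xi,x)$ is $G$-equivariant. Hence $G(f)$ is the stabiliser of $x$ in $G(\xi)$, and (4) holds for this pair.

Suppose that $f$ is itself basic. By (4), $\mathfrak r_f=\mathfrak r^x$. This algebra contains $x$, and $B(x,\mathfrak r_f)=f(\mathfrak r_f)=0$. So $x=0$ by (F2), and $\mathfrak h(f)=\mathfrak g(f)$.

Now take any basic $\xi$ and any $x\in\mathfrak r_\xi$. The previous paragraph and Lemma 1 give $\mathfrak h(\xi+x^\flat)=\mathfrak h(\xi)=\mathfrak r_\xi\oplus\mathfrak c$. Therefore $\xi+x^\flat$ lies in $\Omega$, and the construction applied to it returns $(\xi,x)$. This proves bijectivity. The last assertion follows from (4) and (F3). ∎

## 3. Proof of the theorem

### Part (A)

Each $x^\flat$ vanishes on $\mathfrak c$. So the normal form of a form of reductive type in $\mathfrak g^*_\mu$ provides a basic form in $\mathfrak g^*_\mu$.

For any basic $\xi\in\mathfrak g^*_\mu$, consider the morphism
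$$G^\circ\times\mathfrak r_\xi\to\mathfrak g^*_\mu,\qquad(\gamma,x)\mapsto\gamma(\xi+x^\flat).$$
Its differential at $(1,0)$ has image $\mathfrak g\cdot\xi+\mathfrak r_\xi^\flat$. By (1), this has dimension $\dim\mathfrak g-\dim\mathfrak c=\dim\mathfrak g^*_\mu$. The image of the morphism therefore contains a dense open subset of $\mathfrak g^*_\mu$.

If $\xi'\in\mathfrak g^*_\mu$ is also basic, the two images meet. So $\gamma(\xi+x^\flat)=\xi'+x'^\flat$ for some $\gamma\in G^\circ$, $x\in\mathfrak r_\xi$ and $x'\in\mathfrak r_{\xi'}$. Uniqueness of the normal form gives $\gamma\xi=\xi'$.

### Part (B)

The form $B$ identifies $\mathfrak r_\xi$ with $\mathfrak r_\xi^*$, equivariantly for $R$. If $x$ corresponds to $\lambda$, then $\tilde\lambda=x^\flat$. By (F3), $\lambda$ is of reductive type exactly when $x$ is semisimple.

By Proposition 3 and (A), the orbits of reductive type meeting $\mathfrak g^*_\mu$ are exactly the orbits $G\cdot(\xi+x^\flat)$ with $x\in\mathfrak r_\xi$ semisimple. For $x,y\in\mathfrak r_\xi$, uniqueness of the normal form gives
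$$\gamma(\xi+x^\flat)=\xi+y^\flat\iff\gamma\in G(\xi)\ \text{ and }\ \gamma x=y.$$
Since $G(\xi)=R\exp\mathfrak c$ and $\exp\mathfrak c$ acts trivially, this proves (B).

### Parts (C) and (D)

Part (C) depends only on $G^\circ$, so for both parts we may assume that $G$ acts trivially on $\mathfrak c$. For basic $\xi$, put
$$E_\xi=\{f\in\mathfrak g^*: G(\xi)\subset G(f),\ f|_{\mathfrak r_\xi}=0\},\qquad E'_\xi=\{f\in E_\xi:\mathfrak g(f)=\mathfrak g(\xi)\}.$$
Then $E_\xi$ is a vector space. The subset $E'_\xi$ contains $\xi$ and consists of basic forms. It is open in $E_\xi$, being the locus where $\dim\mathfrak g(f)$ is smallest.

The restriction map $E_\xi\to\mathfrak c^*$ is onto. Indeed, $G(\xi)$ acts on $\mathfrak g$ through a reductive quotient, so $\mathfrak g(\xi)$ has a $G(\xi)$-stable complement. Any element of $\mathfrak c^*$, extended by zero on this complement and on $\mathfrak r_\xi$, lies in $E_\xi$.

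Linear surjections are open, so the image $U_\xi\subset\Lambda$ of $E'_\xi$ is an open neighbourhood of $\xi|_{\mathfrak c}$ in $\mathfrak c^*$. Hence $\Lambda$ is open. Any two sets $U_\xi$ and $U_\eta$ meet, so (A) yields:

$(*)$ *For basic $\xi$ and $\eta$, some element of $E'_\xi$ is $G^\circ$-conjugate to some element of $E'_\eta$.*

This proves (C).

Choose a basic $\xi$ with $\dim E_\xi$ minimal. For $f\in E'_\xi$ we have $E_f\subset E_\xi$, hence $E_f=E_\xi$. Thus $\xi\in E_f$, and $G(f)=G(\xi)$.

For any basic $\eta$ and any $f\in E'_\eta$, the group $G(\eta)$ has finite index in $G(f)$. By $(*)$, $G(\eta)$ is therefore conjugate to a subgroup of finite index in $G(\xi)$. So $G(\xi)$ has the largest number of components, and $G(\eta)$ has that number exactly when it is conjugate to $G(\xi)$. In that case every $G(f)$ with $f\in E'_\eta$ also has the largest number, so $U_\eta\subset U$. This proves (D).

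### Part (E)

Let $G'\supset G^\circ$ be the kernel of the action of $G$ on $\mathfrak c$. Take the open set given by (D) for $G'$, and remove the fixed spaces in $\mathfrak c^*$ of the nonidentity elements of $G/G'$. These are finitely many proper subspaces, so a nonempty open set $U$ remains. If $\xi|_{\mathfrak c}\in U$, then $G(\xi)=G'(\xi)$, and (E) follows. ∎

## 4. Agreement with Duflo's terminology

This section checks that we have proved the statement of [DKT] with its original definitions. For a subspace $S\subset\mathfrak g$, put $S^f=\{X\in\mathfrak g:f([X,S])=0\}$. Then $\operatorname{Ann}(S^f)=S\cdot f$.

A form $f$ is of *unipotent type* if it satisfies two conditions:

- **(U1)** $f$ vanishes on a Levi factor of $\mathfrak g(f)$.
- **(U2)** Some algebraic subalgebra $\mathfrak b$ satisfies $\mathfrak b^f\subset\mathfrak b$ and $\mathfrak b=\mathfrak g(f)+\mathfrak b_u$.

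Duflo's *canonical subalgebra* $\mathfrak b=\mathfrak b(\mathfrak g,f)$ is defined recursively. Let $\mathfrak s=(\mathfrak g_u)^f$ be the stabiliser of $f|_{\mathfrak g_u}$. If $\mathfrak s=\mathfrak g$, put $\mathfrak b=\mathfrak g$. Otherwise put $\mathfrak b=\mathfrak b'+\mathfrak g_u$, where $\mathfrak b'=\mathfrak b(\mathfrak s,f|_{\mathfrak s})$.

Let $\xi\in\mathfrak g^*_\mu$ be of reductive and unipotent type, and let $\lambda\in\mathfrak r_\xi^*$. By definition, $\mathcal O_{\xi,\lambda+\mu}$ is the orbit of any form that equals $\lambda$ on $\mathfrak r_\xi$, equals $\mu$ on $\mathfrak c$, and equals $\xi$ on $\mathfrak b(\mathfrak g,\xi)_u$.

**Proposition 4.** *The basic forms are exactly the forms of reductive and unipotent type. For such a form $\xi$, the orbit $\mathcal O_{\xi,\lambda+\mu}$ is well defined and equals $G\cdot(\xi+\tilde\lambda)$.*

*Proof.* A form of reductive type is basic exactly when it satisfies (U1). Let $\xi$ be basic. We verify (U2) with $\mathfrak b=\mathfrak b(\mathfrak g,\xi)$. This subalgebra is algebraic, and
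$$\mathfrak b=\mathfrak b_u+(\mathfrak b_u)^\xi. \tag{5}$$
This is clear if $\mathfrak s=\mathfrak g$. Otherwise it follows from the same statement for $\mathfrak b'\subset\mathfrak s$, because $\mathfrak b_u=\mathfrak b'_u+\mathfrak g_u$ and $(\mathfrak b_u)^\xi=(\mathfrak b'_u)^\xi\cap\mathfrak s$. From (5) we get
$$\mathfrak g(\xi)\subset\mathfrak b^\xi\subset\mathfrak b,\qquad\operatorname{Ann}(\mathfrak b)\subset\mathfrak b_u\cdot\xi. \tag{6}$$

Let $(\mathfrak g_i)$ be the chain (2) for $\xi$. We claim that $\mathfrak b=\mathfrak b_u+(\mathfrak b\cap\mathfrak g_i)$ for all $i$. This is trivial for $i=0$. Assume it for $i$, and let $X\in(\mathfrak b_u)^\xi$.

The form $X\cdot\xi$ vanishes on $\mathfrak b_u$. By (F2), it agrees on $\mathfrak b$ with $Z^\flat$ for some $Z\in\mathfrak b$. Only the class of $Z$ modulo $\mathfrak b_u$ matters, so we may take $Z\in\mathfrak b\cap\mathfrak g_i$. By (6), $X\cdot\xi-Z^\flat=Y\cdot\xi$ for some $Y\in\mathfrak b_u$. Thus $X-Y\in\mathfrak b\cap\mathfrak g_{i+1}$, and (5) gives the claim for $i+1$.

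The chain ends at $\mathfrak g(\xi)$ by (4). So $\mathfrak b=\mathfrak b_u+\mathfrak g(\xi)$, and (U2) holds.

Now write $\tilde\lambda=x^\flat$ with $x\in\mathfrak r_\xi\subset\mathfrak b$, and put $f=\xi+x^\flat$. By (F2), $x^\flat$ vanishes on $\mathfrak b_u$. The forms allowed in the definition of $\mathcal O_{\xi,\lambda+\mu}$ are therefore exactly those in $f+\operatorname{Ann}(\mathfrak b)$. It remains to see that they are all conjugate.

Let $Q$ be the stabiliser of $f|_{\mathfrak b}$ in $\exp\mathfrak b_u$, with Lie algebra $\mathfrak q$. It acts on $f+\operatorname{Ann}(\mathfrak b)$. For $Y\in\mathfrak b_u$, the difference $Y\cdot f-Y\cdot\xi=[Y,x]^\flat$ vanishes on $\mathfrak b$. So (6) gives $\mathfrak q\cdot\xi=\operatorname{Ann}(\mathfrak b)$.

By (4), $\mathfrak g(f)\subset\mathfrak g(\xi)$, so $\dim\mathfrak q\cdot f\ge\dim\mathfrak q\cdot\xi$. Hence $Q\cdot f$ is open in $f+\operatorname{Ann}(\mathfrak b)$. It is also closed, since orbits of unipotent groups on affine varieties are closed [B, Proposition 4.10]. It is therefore the whole affine space. ∎

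*Remark.* The wording of [DKT, Théorème 3.6.1(ii)] mentions only "unipotent type". As in its proof, this must be read as "reductive and unipotent type". For the affine group of the line, both $\{0\}$ and the open orbit are of unipotent type, and their stabilisers have different dimensions.

## 5. Complement: a determinant and the unimodular case

Put $\beta_f(X,Y)=f([X,Y])$. Fix a basis of $\mathfrak g/\mathfrak c$, and let $P_f(t)$ be the determinant of the bilinear form $\beta_f+tB$ on $\mathfrak g/\mathfrak c$. By (C), $d=\dim\mathfrak r_\xi$ is the same for all basic $\xi$. Let $\Delta(f)$ be the coefficient of $t^d$ in $P_f(t)$. It is a polynomial function of $f$.

**Proposition 5.** *For basic $\xi$ and $x\in\mathfrak r=\mathfrak r_\xi$,*
$$P_{\xi+x^\flat}(t)=\Delta(\xi)\det(t+\operatorname{ad}_{\mathfrak r}x),\qquad\Delta(\xi)\ne0.$$
*Moreover, $\Omega=\{f:\Delta(f)\neq0\}$.*

*Proof.* For $f=\xi+x^\flat$, invariance of $B$ gives
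$$(\beta_f+tB)(X,Y)=\beta_\xi(X,Y)+B\bigl((t+\operatorname{ad}x)X,Y\bigr).$$
This form is block diagonal for $\mathfrak g/\mathfrak c=\mathfrak r\oplus\mathfrak m$, where $\mathfrak m=\mathfrak r^\perp/\mathfrak c$. The block on $\mathfrak r$ has determinant $\det(B|_{\mathfrak r})\det(t+\operatorname{ad}_{\mathfrak r}x)$.

On $\mathfrak m$ the form $\beta_\xi$ is nondegenerate. So $B(X,Y)=\beta_\xi(AX,Y)$ for an endomorphism $A$ of $\mathfrak m$. It commutes with $\operatorname{ad}x$, because both forms are $\mathfrak r$-invariant.

Suppose that $X\in\mathfrak r^\perp$ represents an eigenvector of $A$ with eigenvalue $a\ne0$. Then $X\cdot\xi=-a^{-1}X^\flat$, since the two sides agree on $\mathfrak r^\perp$ and vanish on $\mathfrak r$. So $X$ belongs to every term of the chain (2) for $\xi$. This forces $X\in\mathfrak g(\xi)\cap\mathfrak r^\perp=\mathfrak c$, a contradiction.

Thus $A$ is nilpotent, and $1+A(t+\operatorname{ad}x)$ has determinant $1$. The block on $\mathfrak m$ therefore has determinant $\det(\beta_\xi|_{\mathfrak m})\neq0$. This proves the formula, and shows that $\Delta$ has no zero on $\Omega$.

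Conversely, suppose that $P_f(t)\ne0$ for some $t\in K$. The map $X\mapsto tX^\flat-X\cdot f$ then has kernel $\mathfrak c$, and it sends $\mathfrak h=\mathfrak h(f)$ into $\mathfrak h^\flat$. So $\dim\mathfrak h^\flat\ge\dim\mathfrak h-\dim\mathfrak c$, which means $\mathfrak h\cap\mathfrak g^\perp=\mathfrak c$. By Lemma 2(b), $f\in\Omega$. ∎

The following is [DKT, Théorème 4.1.1]. It generalises results of Anh, and is proved there by an induction of several pages.

**Corollary 6.** *Suppose that $\mathfrak g$ is unimodular. Let $\xi$ be basic, and put $\mathfrak n=\mathfrak g_u$ and $\nu=\xi|_{\mathfrak n}$. Then $\mathfrak g=\mathfrak g(\xi)+\mathfrak n$ and $\mathfrak g(\nu)=\mathfrak g(\xi)$. Both $\mathfrak n(\nu)$ and the centre of $\mathfrak n$ equal $\mathfrak c$.*

*Proof.* Let $\mu=\xi|_{\mathfrak c}$. The group $G^\circ$ preserves $B$ and acts on $\mathfrak g/\mathfrak c$ with determinant $1$, so it fixes $\Delta$. By Proposition 5, $\Delta$ is a nonzero constant on $G^\circ(\xi+\mathfrak r_\xi^\flat)$. This set is dense in $\mathfrak g^*_\mu$ by the proof of (A). Hence $\mathfrak g^*_\mu\subset\Omega$.

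A Levi subgroup $L$ of $G^\circ$ fixes some $f\in\mathfrak g^*_\mu$: extend $\mu$ by zero on an $L$-stable complement of $\mathfrak c$. Then $L$ fixes the basic part of $f$, which is conjugate to $\xi$ by (A). Thus $\mathfrak g=\mathfrak g(\xi)+\mathfrak n$.

Since $\mathfrak n\cap\mathfrak g(\xi)=\mathfrak c$, the space $\mathfrak g(\nu)=\mathfrak n^\xi$ has codimension $\dim\mathfrak n-\dim\mathfrak c$ in $\mathfrak g$. Its subspace $\mathfrak g(\xi)$ has the same codimension, so the two are equal. Finally, $\mathfrak n(\nu)=\mathfrak n\cap\mathfrak g(\xi)=\mathfrak c$, and the centre of $\mathfrak n$ lies between $\mathfrak c$ and $\mathfrak n(\nu)$. ∎
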